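\documentclass[amsmath,amssymb,prd,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Backreaction of cylindrical gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all high-frequency limits of cylindrical vacuum spacetimes with a regular axis. The waves may have both polarizations and arbitrary energy, the result is global in time, and no bounds on derivatives of the metric are assumed. In canonical coordinates, a metric is such a limit if and only if it describes a finite-energy gravitational wave together with radial null dust that is reflected by the axis without loss or delay. The limit is fixed by the initial data, also after the dust has focused to a singularity. As an application, we show that the Morgan spacetime is the only nonflat high-frequency limit of time-periodic waves, and we derive this limit for the exact Chandrasekhar solutions.
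\end{abstract}
\maketitle

\section{Introduction}

Gravitational waves of short wavelength act on the large-scale geometry as a kind of matter \cite{isaacson,choquet}. For this reason a limit of vacuum spacetimes need not be vacuum. Burnett \cite{burnett} described this backreaction in terms of weak limits, and his approach was developed further by Green and Wald \cite{greenwald}. He conjectured that the limits solve the Einstein--massless Vlasov system and asked whether all its solutions arise in this way. Cylindrical waves \cite{EinsteinRosen} are a natural testing ground for both questions. They have two polarizations that interact nonlinearly, and their wave fronts focus on the axis.

The cylindrical limits computed so far concern particular standing waves. The Einstein--Rosen case was treated in the article \cite{ers}. Recently, Szybka, Zychowicz, and Hunik \cite{SZH} found that the Halilsoy \cite{halilsoy} and Chandrasekhar \cite{chandra} waves share one limit, the null dust spacetime of Morgan \cite{morgan}. In the Chandrasekhar case they used a nonvacuum approximation in place of the true solutions. Their work is our starting point. We replace these one-parameter families by arbitrary sequences of solutions and find the complete set of limits.

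Much is known under weaker symmetry assumptions; see the review \cite{HLreview}. Burnett's conjecture was proved in an elliptic gauge with $U(1)$ symmetry and in generalized wave coordinates, assuming bounds on derivatives of the metric \cite{HLforward}. The converse was established by geometric optics, on finite time intervals on which the wave fronts remain regular \cite{HLdust,touati,HLvlasov}. Two lines of work are closest to ours. Luk and Rodnianski \cite{LR} proved both directions for two streams of measure-valued null dust, without symmetry, in a local region covered by a regular double null foliation. Le Floch and LeFloch \cite{LFLF} obtained global results in Gowdy and $T^2$ symmetry, where there is no axis.

None of these theorems follows the dust through a caustic, and in cylindrical symmetry every radial ray meets one. The local theory applies to the ingoing and outgoing streams away from the axis, but it does not relate them. The effective Einstein equations do not relate them either, because the effective spacetime is singular at the axis. The focused energy could in principle stay there as a cosmic string, leave after a delay, or be converted into waves of finite wavelength. We prove that none of this happens and that there are no other restrictions on the limit. To our knowledge, this is the first classification of high-frequency limits that extends through a caustic.

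\section{Cylindrical gravitational waves}

\subsection{Einstein equations}

We use the canonical form of the metric
\begin{equation}\label{metric}
g=e^{2(\gamma-\psi)}\left(-dt^2+d\rho^2\right)+\rho^2e^{-2\psi}d\phi^2+e^{2\psi}(dz+\omega\, d\phi)^2\;,
\end{equation}
where $\psi$, $\omega$, $\gamma$ depend on $t\in\RR$ and $\rho>0$. Dots and primes stand for $\partial_t$ and $\partial_\rho$. We call $g$ a {\it regular solution} if it is vacuum, the functions $\psi$, $\omega/\rho^2$, $\gamma$ are smooth in $t$ and $x=(\rho\cos\phi,\rho\sin\phi)\in\RR^2$, and $\gamma(t,0)=0$.

One of the vacuum equations is the integrability condition for the twist potential $\chi$,
\begin{equation}\label{twist}
\dot\omega=\rho e^{-4\psi}\chi'\;,\qquad \omega'=\rho e^{-4\psi}\dot\chi\;.
\end{equation}
When $\chi$ is computed from the metric, we set $\chi(0,1)=0$. We regard $U=(\psi,\chi)$ as a point of the hyperbolic plane $\HH$ with the metric $d\psi^2+\frac14e^{-4\psi}d\chi^2$, of curvature $-4$. Norms, scalar products, and the covariant derivative $D$ refer to this metric. The remaining vacuum equations take the well-known form \cite{BCM}
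\begin{gather}
D_t\dot U=D_\rho U'+U'/\rho\;,\label{wm}\\
\gamma'=\rho\left(|\dot U|^2+|U'|^2\right)\;,\qquad\dot\gamma=2\rho\langle\dot U,U'\rangle\;.\label{gam}
\end{gather}
Thus $U$ is a radial wave map on flat $\RR^{1+2}$. The C-energy $\gamma(t,\rho)$ \cite{thorne} is its energy $\frac{1}{2\pi}\int(|\dot U|^2+|U'|^2)\,d^2x$ in the disc of radius $\rho$.

Let $u=t-\rho$, $v=t+\rho$, and introduce the outgoing and ingoing amplitudes $a=\sqrt\rho\,(\dot U-U')$, $b=\sqrt\rho\,(\dot U+U')$. Then
\begin{equation}\label{null}
D_va=\frac{b}{4\rho}\;,\qquad D_ub=-\frac{a}{4\rho}\;,\qquad d\gamma=\tfrac12|b|^2dv-\tfrac12|a|^2du\;.
\end{equation}
It follows that
\begin{gather}
\partial_v|a|^2=-\partial_u|b|^2=\frac{\langle a,b\rangle}{2\rho}\;,\qquad
\bigl|\partial_v|a|\bigr|\leq\frac{|b|}{4\rho}\;,\qquad
\bigl|\partial_u|b|\bigr|\leq\frac{|a|}{4\rho}\;,\label{flux}\\
\gamma''-\ddot\gamma=|\dot U|^2-|U'|^2\;.\label{boxgam}
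\end{gather}
The function $\gamma$ is nondecreasing in $v$ and nonincreasing in $u$, so for any $t_0$
\begin{equation}\label{mono}
0\leq\gamma(t,\rho)\leq\gamma(t_0,\rho+|t-t_0|)\;.
\end{equation}
In a region where $\gamma\leq E$, the Cauchy--Schwarz inequality bounds the distance between the values $U_1$, $U_2$ of $U$ at the ends of a segment:
\begin{equation}\label{dist}
\dist(U_1,U_2)^2\leq E\,|\ln(\rho_1/\rho_2)|\;,\qquad \dist(U_1,U_2)^2\leq\frac{E\,\ell}{2\rho_0}\;.
\end{equation}
The first bound is for a segment $t=const$. The second is for a null segment in $\rho\geq\rho_0$ along which $u$ or $v$ changes by $\ell$.

\subsection{Solutions}\label{solutions}

Smooth radial data $(U,\dot U)$ of any size have a unique global smooth evolution \cite{CTZ,BCM}. No falloff is needed, since the speed of propagation is finite. The corresponding regular solution has $\omega=\omega_U$ and $\gamma=\Gamma_U$, where
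\begin{equation}\label{quad}
\omega_U=\int_0^\rho s\,e^{-4\psi}\dot\chi\,ds\;,\qquad \Gamma_U=\int_0^\rho s\left(|\dot U|^2+|U'|^2\right)ds\;.
\end{equation}

We also need rough waves. Data $(U,\dot U)$ on a slice $t=const$ have {\it finite energy} if $U$ is locally absolutely continuous in $\rho>0$ and $\Gamma_U$ is finite for every $\rho$. The total energy may be infinite. A sequence of data converges {\it weakly} if the energies in each disc are bounded, $U_n\to U$ locally uniformly in $\rho>0$, and $\dot U_n\to\dot U$ weakly in $L^2_{\rm loc}(0,\infty)$. It converges {\it strongly} if, in addition, $\Gamma_{U_n}\to\Gamma_U$ for every $\rho$. All finite-energy data are strong limits of smooth data. To see this, one makes $U$ constant and $\dot U$ zero in a small disc and then mollifies.

A {\it finite-energy wave} is a map $U(t,\rho)$ for which there is a sequence of regular solutions whose data converge strongly to $(U,\dot U)$ at every time. Every regular solution defines such a wave. The existence of these waves for large rough data belongs to the known theory of wave maps \cite{ST,KS}; it will also follow from our argument.

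For a finite-energy wave $U$ and a nondecreasing function $f:\RR\to\RR$, we denote by $g_{U,f}$ the metric \eqref{metric} with
\begin{equation}\label{eff}
\omega=\omega_U\;,\qquad \gamma=\Gamma_U+f(t+\rho)-f(t-\rho)\;.
\end{equation}
Adding functions of $u$ and of $v$ to $\gamma$ is a classical way of generating null dust \cite{exact}. Indeed, first derivatives of $\gamma$ enter the Ricci tensor only through the terms $-\partial_u\gamma/\rho$ in $R_{uu}$ and $\partial_v\gamma/\rho$ in $R_{vv}$. Elsewhere $\gamma$ appears as $\partial_u\partial_v\gamma$ or in an overall factor. The effective energy-momentum tensor is therefore
\begin{equation}\label{t0}
t^{(0)}=\frac{G(g_{U,f})}{8\pi}=\frac{w(u)\,du^2+w(v)\,dv^2}{8\pi\rho}\;,\qquad w(s)=\frac{df}{ds}\geq0\;.
\end{equation}
For rough $U$ and $f$, the flux $w$ is a measure, and the field equations, with the overall factors removed, are understood as distributions in $\rho>0$. The field equations alone would allow two unrelated functions in Eq.~\eqref{eff}. The appearance of a single function is the law of reflection at the axis. The Morgan spacetime has $U=0$ and linear $f$.

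\section{High-frequency limit}

In the Burnett and Green--Wald frameworks one assumes a rate of convergence, a pointwise bound on first derivatives, and the existence of weak limits of their products. We assume only that the metric converges. This is enough because the energy of the waves is itself one of the metric functions.

\begin{theorem*}
Let $g_n$ be regular solutions such that $\psi_n$, $\omega_n$, $\gamma_n$ converge almost everywhere to finite limits.

{\rm(a)} The limit equals $g_{U,f}$ almost everywhere, for a finite-energy wave $U$ and a nondecreasing function $f$. In $\rho>0$, the functions $\psi_n$, $\omega_n$ converge locally uniformly and weakly in $H^1_{\rm loc}$. The functions $\gamma_n$ converge at every point $(t,\rho)$ such that $f$ is continuous at $t\pm\rho$, and locally uniformly if $f$ is continuous.

{\rm(b)} The limit is determined at $t=0$. The initial data converge weakly, and $U$ is the only finite-energy wave with the limiting data. On $t=0$,
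\begin{equation}\label{defect}
\tfrac12\left(|b_n|^2-|b|^2\right)dv\rightharpoonup df(v)\;,\qquad \tfrac12\left(|a_n|^2-|a|^2\right)du\rightharpoonup df(u)
\end{equation}
as measures on $v>0$ and $u<0$, respectively, and $f(0+)-f(0-)=\lim_{\rho\to0}\limsup_n\gamma_n(0,\rho)$.

{\rm(c)} Conversely, all finite-energy data develop into a finite-energy wave $U$, and for every nondecreasing $f$ the metric $g_{U,f}$ is the limit of a sequence of regular solutions.
\end{theorem*}

In particular, if the limiting data are smooth, then $U$ is the smooth solution with these data, whatever the dust does.

We use one deep result in addition to global regularity, namely the small-energy theorem of Tataru \cite{tataru}. Let $M$ be a compact Riemannian manifold, isometrically embedded in a Euclidean space. Smooth wave map data $\RR^2\to TM$ that are constant outside a compact set and have sufficiently small energy have global smooth evolutions $\Phi$, with the following properties.
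\begin{enumerate}
\item[(T1)] {\it Weak stability.} For $\nu<1$ close to $1$, any two such solutions satisfy
\[
\sup_t\|\Phi_1-\Phi_2\|_{\dot H^\nu}\leq C\left(\|\Phi_1-\Phi_2\|_{\dot H^\nu}+\|\dot\Phi_1-\dot\Phi_2\|_{\dot H^{\nu-1}}\right)\Big|_{t=0}\;.
\]
\item[(T2)] {\it Continuous dependence.} If such data equal the same constant outside a fixed disc and converge in $H^1\times L^2$, then the first derivatives of the solutions converge in $L^2(\RR^2)$ at each time.
\end{enumerate}

\section{Backreaction}\label{proof}

This section contains the proof of the theorem. We first pass to the limit away from the axis. Next, we show that energy does not accumulate on the axis and that the dust exchanges no energy with $U$ there. Finally, we construct sequences with a prescribed limit.

\subsection{Limit away from the axis}\label{away}

This step is a compensated compactness argument of the type used in the papers \cite{LR,LFLF}. We call a sequence of regular solutions {\it bounded} if $\gamma_n$ is bounded on compact subsets of $\rho\geq0$ and $U_n$ is bounded at one point off the axis. By Eqs.~\eqref{mono} and \eqref{dist}, the sequence in the theorem is bounded. So is any sequence whose data converge weakly at one time.

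Consider a bounded sequence. By Eq.~\eqref{dist} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly in $\rho>0$ to a map $U$. In the coordinates $(\psi,\chi)$, with Christoffel symbols $C^i_{jk}$, Eq.~\eqref{wm} reads
\begin{equation}\label{coord}
\partial_u\partial_vU^i=-C^i_{jk}(U)\,\partial_uU^j\partial_vU^k+\frac{(U^i)'}{4\rho}\;.
\end{equation}
For $U_n$, the right-hand side is bounded in $L^1_{\rm loc}(0,\infty)$, locally uniformly in $t$. Hence $\dot U_n$ is equicontinuous in $t$ as a distribution in $\rho$. The data therefore converge weakly at every time, and their limits are weakly continuous in $t$.

For a test function $\zeta$ supported in $\rho>0$,
\[
\iint\zeta\,\partial_u(U^j_n-U^j)\,\partial_vU^k_n=-\iint(U^j_n-U^j)\left(\partial_u\zeta\,\partial_vU^k_n+\zeta\,\partial_u\partial_vU^k_n\right)\to0\;.
\]
Thus $\partial_uU^j_n\partial_vU^k_n\to\partial_uU^j\partial_vU^k$ as distributions. These products are bounded in $L^1_{\rm loc}$, so they may be multiplied by uniformly convergent continuous coefficients. It follows that $U$ solves Eq.~\eqref{coord} and that $\langle a_n,b_n\rangle\rightharpoonup\langle a,b\rangle$.

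Since $\partial_u\partial_vU$ is locally integrable, $b$ is absolutely continuous on almost every line $v=const$, and $a$ on almost every line $u=const$. The relations \eqref{flux} hold on these lines. The supremum of $|b|$ along a compact ingoing segment is at most its mean plus $\int|a|/(4\rho)\,du$, and this bound is locally square integrable in $v$. By dominated convergence, the restrictions of $b$ to the lines $t=const$ and $u=const$ vary continuously in $L^2_{\rm loc}$. The same holds for $a$ on the lines $t=const$ and $v=const$. In particular, on every slice these restrictions agree with the weak limits found above.

By Eq.~\eqref{flux}, the form $\frac12|b|^2dv-\frac12|a|^2du$ is closed. It has a continuous primitive $\Gamma$ in $\rho>0$, whose increment along any segment of constant $t$, $u$, or $v$ is the corresponding integral. Weak lower semicontinuity of the energy gives
\begin{equation}\label{m}
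\Gamma_U(t,\rho)=\Gamma(t,\rho)-m(t)\leq\liminf_n\gamma_n(t,\rho)\;,\qquad m(t)=\lim_{\rho\to0}\Gamma(t,\rho)\;.
\end{equation}
Changes of $m$ measure the energy that $U$ loses to the axis. We do not yet know that $m$ is constant.

If $t_1<t_2$ and $\zeta(v)$ has compact support in $v>t_2$, then Eq.~\eqref{flux} yields
\[
\int\zeta\,|b_n|^2dv\,\Big|_{t=t_1}^{t=t_2}=-\int_{t_1}^{t_2}\!\!\int\zeta\,\frac{\langle a_n,b_n\rangle}{\rho}\,dv\,dt\;.
\]
The same identity holds for $U$. The right-hand sides converge, because the inner integrals are bounded and converge as distributions in $t$. Hence, after a diagonal extraction, the measures $\frac12(|b_n|^2-|b|^2)\,dv$ converge on every slice to the restriction to $v>t$ of one measure $df(v)$ on $\RR$. This measure is nonnegative by lower semicontinuity. In the same way, $a_n$ defines a nonnegative measure $dk(u)$. With a further extraction and a suitable additive constant in $k$,
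\begin{equation}\label{glim}
\gamma_n\to\Gamma+f(v)-k(u)
\end{equation}
as distributions. Since $\gamma_n$ is monotone in $u$ and $v$, the convergence is pointwise wherever $f(v)$ and $k(u)$ are continuous, and locally uniform if they are continuous everywhere. Equation \eqref{glim} also shows that $\Gamma$ is bounded on bounded sets.

It remains to consider $\omega_n$. The first bound \eqref{dist} implies $e^{-4\psi_n}\leq C/\rho$ near the axis, so
\[
|\omega_n|\leq2\sqrt{\gamma_n}\left(\int_0^\rho s\,e^{-4\psi_n}ds\right)^{1/2}\leq C\sqrt\rho\;.
\]
Together with the weak convergence of $\dot\chi_n$, this gives $\omega_n\to\omega_U$ pointwise. By Eq.~\eqref{twist}, $|\partial_v\omega_n|\leq2\rho e^{-2\psi_n}|\partial_vU_n|$, and likewise for $\partial_u$. The convergence is therefore locally uniform and weak in $H^1_{\rm loc}$, and Eq.~\eqref{twist} holds in the limit.

We call a bounded sequence {\it convergent} if all the limits above exist. Every bounded sequence has a convergent subsequence.

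\subsection{Energy near the axis}\label{near}

At a single instant, all the energy may lie arbitrarily close to the axis. We show that this is impossible on average. If a regular solution has $\gamma\leq E$ for $|t-t_0|\leq\ell$, $\rho\leq\ell$, then for $\epsilon<e^{-3}$
\begin{equation}\label{average}
\frac1\ell\int_{t_0-\ell/2}^{t_0+\ell/2}\gamma(t,\epsilon\ell)\,dt\leq\frac{C}{\sqrt{\ln\ln(1/\epsilon)}}\;.
\end{equation}
In this subsection the constants $C$ depend only on $E$.

By scaling we take $t_0=0$ and $\ell=1$. We fix a smooth function $0\leq\theta(t)\leq1$, supported in $|t|<1$ and equal to $1$ for $|t|\leq1/2$. A bar denotes integration against $\theta\,dt$, and
\[
K(\rho)=\overline{|\dot U|^2}\;,\qquad P(\rho)=\overline{|U'|^2}\;,\qquad L=\ln(1/\rho)\;.
\]
Equations \eqref{gam} and \eqref{boxgam} give
\begin{equation}\label{KP}
\bar\gamma'=\rho(K+P)\;,\qquad\bar\gamma''=K-P+\int\ddot\theta\,\gamma\,dt\;,
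\end{equation}
hence $(\rho\bar\gamma')'=2\rho K+O(\rho)$. Integration by parts shows that $\int_0^1(\rho\bar\gamma')'L\,d\rho=\bar\gamma(1)\leq2E$. The kinetic energy thus gains a logarithmic weight,
\begin{equation}\label{kinetic}
\int_0^1\rho KL\,d\rho\leq C\;.
\end{equation}

To control $P$ we use the convexity of the squared distance in $\HH$. Let $d=\dist(U,U(0,1))$ and $Q=d^2/2$. By Eq.~\eqref{dist}, $d\leq C\sqrt L$ for $L\geq1$ and $|t|\leq1$. The eigenvalues of the Hessian of $Q$ on $\HH$ are $1$ and $2d\coth 2d$, so they lie between $1$ and $1+2d$. Equation \eqref{wm} implies, for $L\geq1$,
\[
(\rho Q')'-\rho\ddot Q=\rho\left[\Hess Q(U',U')-\Hess Q(\dot U,\dot U)\right]\geq\rho|U'|^2-C\sqrt L\,\rho|\dot U|^2\;.
\]
We multiply by $\theta$ and integrate over $t$ and over $0<\rho<\rho_*$, where $L_*=\ln(1/\rho_*)\geq1$. We move the time derivatives onto $\theta$ and use $|Q'|\leq d\,|U'|$ in the boundary term. The result is
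\[
\int_0^{\rho_*}\rho P\,d\rho\leq C\sqrt{L_*\rho_*^2P(\rho_*)}+C\int_0^{\rho_*}\rho\left(L+K\sqrt L\right)d\rho\;.
\]
Combining this with Eq.~\eqref{kinetic}, we find
\begin{equation}\label{star}
\bar\gamma(\rho_*)\leq C\sqrt{L_*\rho_*^2P(\rho_*)}+C/\sqrt{L_*}\;.
\end{equation}
Now let $\Lambda=\ln(1/\epsilon)$. Since
\[
\int_{\sqrt\Lambda}^{\Lambda}L\rho^2P\,\frac{dL}{L}\leq\int_0^1\rho P\,d\rho\leq2E\;,
\]
there is $L_*\in[\sqrt\Lambda,\Lambda]$ with $L_*\rho_*^2P(\rho_*)\leq4E/\ln\Lambda$. As $\bar\gamma(\epsilon)\leq\bar\gamma(\rho_*)$, Eq.~\eqref{star} proves Eq.~\eqref{average}.

\subsection{Energy balance at the axis}\label{balance}

We return to a convergent sequence and fix a time $\tau$. Let $p=\tau-u$ and $q=\tau-v$. Square brackets will indicate that a function is evaluated in these coordinates. We claim that for every $r_0\in(0,1)$
\begin{equation}\label{cone}
\Gamma[p,q]\to m(\tau)\quad\text{as }p\to0\;,\quad\text{uniformly for }0\leq q\leq r_0p\;.
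\end{equation}
The proof adapts to rough solutions an argument of Christodoulou and Tahvildar-Zadeh \cite{CTZ}, which excludes self-similar concentration of energy.

For $0<\delta<p$, monotonicity gives $m(\tau)\leq\Gamma[\delta,-\delta]\leq\Gamma[p,-\delta]\leq\Gamma[p,-p]$. Letting $\delta\to0$ and then $p\to0$, we obtain $\Gamma[p,0]\to m(\tau)$. For $p\leq1$ and $0\leq r\leq r_0$ we define
\[
B(p,r)^2=\int_0^{rp}|b[p,q]|^2dq=2\left(\Gamma[p,0]-\Gamma[p,rp]\right)\;,\qquad\alpha(p)=|a[p,0]|\;.
\]
Since $\Gamma$ is bounded, $B$ is bounded and $\alpha\in L^2(0,1)$. In this region $\rho\geq(1-r_0)p/2$. For $p\leq s\leq1$, the inequality for $|a|$ in Eq.~\eqref{flux} gives
\[
|a[s,rp]|\leq\alpha(s)+\frac Cs\int_0^{rp}|b[s,q]|\,dq\leq\alpha(s)+\frac{C\,B(s,r)}{\sqrt s}\;.
\]
The inequality for $|b|$ then gives, for almost every $r$,
\[
|b[p,rp]|\leq|b[1,rp]|+\frac{W(p,r)}{\sqrt p}\;,\qquad W(p,r)=C\sqrt p\int_p^1\left(\frac{\alpha(s)}{s}+\frac{B(s,r)}{s^{3/2}}\right)ds\;.
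\]
Taking the $L^2$ norm in $q$, we get
\[
B(p,r)\leq B(1,rp)+\left(\int_0^rW(p,\hat r)^2d\hat r\right)^{1/2}.
\]
The first term tends to zero with $p$. The function $W$ is bounded. Its part containing $\alpha$ tends to zero, because for any $s_0>0$ it is at most $C\|\alpha\|_{L^2(0,s_0)}+O(\sqrt p)$. Thus $\limsup_{p\to0}W(p,r)\leq CB_0(r)$, where $B_0(r)=\limsup_{p\to0}B(p,r)$. Fatou's lemma yields $B_0(r)^2\leq C\int_0^rB_0^2\,d\hat r$, and $B_0=0$ by Gronwall's inequality. This proves Eq.~\eqref{cone}.

We now apply Eq.~\eqref{average} to $\gamma_n$ with $t_0=\tau-2\ell$. The segment of integration lies in $0<q\leq(1-2\epsilon/3)p$, $p\leq3\ell$. We let $n\to\infty$ and then $\ell\to0$. By Eqs.~\eqref{glim} and \eqref{cone},
\[
0\leq m(\tau)+f(\tau-)-k(\tau-)\leq\frac{C}{\sqrt{\ln\ln(1/\epsilon)}}\;.
\]
The number $\epsilon$ is arbitrarily small, and the same reasoning applies with time reversed. Therefore, for every $\tau$,
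\begin{equation}\label{bal}
m(\tau)=k(\tau-)-f(\tau-)=k(\tau+)-f(\tau+)\;.
\end{equation}
The first expression is left-continuous and the second is right-continuous, so $m$ is continuous. Moreover,
\begin{equation}\label{jump}
\lim_{\rho\to0}\limsup_n\gamma_n(\tau,\rho)=m(\tau)+f(\tau+)-k(\tau-)=f(\tau+)-f(\tau-)\;.
\end{equation}
Energy concentrates on the axis only at the instants when a shell of dust arrives.

\subsection{Uniqueness of the limiting wave}\label{unique}

Let $U_n\to U$ and $V_n\to V$ be convergent sequences. Consider a disc $|x-x_0|<3\delta$ with either $x_0=0$ or $|x_0|\geq4\delta$. Suppose that at time $\tau$ the data of $U$ and $V$ agree in this disc, and that for large $n$ the energies of $U_n$ and $V_n$ in it are below a small universal constant $\epsilon_0$. We show that
\begin{equation}\label{local}
U=V\quad\text{for}\quad|x-x_0|+|t-\tau|<\delta\;,\quad x\neq0\;.
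\end{equation}

On the annulus $\delta\leq|x-x_0|\leq2\delta$, the maps $U_n(\tau)$ and $V_n(\tau)$ oscillate by at most $C\sqrt{\epsilon_0}$. For $x_0=0$ this is Eq.~\eqref{dist}. In the other case, each circle with $|\rho-|x_0||\leq2\delta$ meets the disc in an arc of length at least $2\delta$. Hence $\delta\int|U_n'|^2d\rho\leq C\epsilon_0$ over this range of $\rho$, and the Cauchy--Schwarz inequality applies.

Let $o\in\HH$ be the value of $U$ at a point of the annulus. Take a smooth cutoff $0\leq\zeta\leq1$ that equals $1$ for $|x-x_0|\leq\delta$, vanishes for $|x-x_0|\geq2\delta$, and has $|\nabla\zeta|\leq2/\delta$. Let $\Pi:\HH\to M$ be a locally isometric covering of a compact surface. We consider the wave maps $\Phi_n$, $\tilde\Phi_n$ whose data at time $\tau$ are those of
\[
\Pi\circ\exp_o\left(\zeta\exp_o^{-1}U_n\right)\;,\qquad\Pi\circ\exp_o\left(\zeta\exp_o^{-1}V_n\right)\;.
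\]
For large $n$ their energies are at most $C\epsilon_0$, and we fix $\epsilon_0$ so that Tataru's theorem applies.

The difference of these data is supported in a fixed disc and tends to zero weakly in $H^1\times L^2$. By Rellich's theorem it tends to zero in $\dot H^\nu\times\dot H^{\nu-1}$. By (T1) and the Sobolev embedding, $\Phi_n-\tilde\Phi_n\to0$ in $L^{2/(1-\nu)}$ at each time. In the cone \eqref{local} we have $\Phi_n=\Pi\circ U_n$ and $\tilde\Phi_n=\Pi\circ V_n$, so $\Pi\circ U=\Pi\circ V$ there. The cone with the axis removed is connected, and $U=V$ at $t=\tau$. Uniqueness of lifts gives Eq.~\eqref{local}.

We call a time {\it exceptional} for a convergent sequence if $f$ jumps there by at least $\epsilon_0$. A bounded interval contains finitely many such times. The local statement extends as follows.
\begin{enumerate}
\item[(U)] If an interval contains no exceptional time of either sequence, and $U$, $V$ have the same data at one of its times, then they have the same data at all times of its closure.
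\end{enumerate}
Since the data are continuous in $t$, it suffices to consider a compact interval $I$ without exceptional times. By Eqs.~\eqref{jump} and \eqref{mono} and by compactness, there is $\delta>0$ such that, for large $n$, both energies in $\rho<3\delta$ are below $\epsilon_0$ throughout $I$. Fix a large $R$. By rotational symmetry, the energy in a disc of radius $3\delta_1$ centered at $\delta/2\leq|x_0|\leq R$ is $O(\delta_1/\delta)$. We choose $\delta_1\leq\delta/8$ so that it is below $\epsilon_0$. If the data agree for $\rho<R_1$, where $3\delta\leq R_1\leq R$, then by Eq.~\eqref{local} they agree for $\rho<R_1-3\delta_1$ during a time $\delta_1/2$ in both directions. Iteration gives agreement on $I$ for $\rho<R-6|I|-\delta$. Since $R$ is arbitrary, (U) follows.

\subsection{Reflection}

Let $\tau$ be a nonexceptional time of a convergent sequence $U_n\to U$. We choose smooth data converging strongly to the data of $U$ at $\tau$, and we extract a convergent sequence $V_n\to V$ from their evolutions. By Eqs.~\eqref{m} and \eqref{jump}, Eq.~\eqref{local} applies with $x_0=0$ and small $\delta$. Thus $V=U$ in the cone.

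The data of $\tilde\Phi_n$ now converge in $H^1\times L^2$, because weak convergence together with convergence of norms is strong convergence. By (T2), the energy and momentum densities of $V_n$ converge to those of $U$ in $L^1$ on each slice of the cone, up to the axis. Consequently, the C-energy of $V_n$ tends to $\Gamma_U=\Gamma-m$, while its differential tends to $d\Gamma$. So $m$ is constant near $\tau$.

The function $m$ is continuous and the exceptional times are isolated, hence $m$ is constant on $\RR$. Equation \eqref{bal} gives $k=f+m$ apart from the values at jumps, and Eq.~\eqref{glim} becomes
\begin{equation}\label{reflection}
\gamma_n\to\Gamma_U+f(v)-f(u)\;.
\end{equation}
This is the law of reflection.

Next, we identify $U$. Take any finite-energy data at a time $\tau$, and a convergent sequence whose data tend to them strongly. Equation \eqref{reflection} at $t=\tau$ shows that its function $f$ is constant. Then the same equation shows that the data converge strongly at all times, so the limit is a finite-energy wave. This proves the existence statement in (c). For the same reason, every finite-energy wave is the limit of a convergent sequence without exceptional times. By (U), two finite-energy waves with the same data at one time coincide.

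Now let $U$ be the limit of any convergent sequence. The exceptional times divide $\RR$ into open intervals. By (U), on each of them $U$ coincides with a finite-energy wave. The waves belonging to adjacent intervals have the same data at the common end point, so they are equal. Therefore $U$ is a single finite-energy wave.

We have proved (a) and (b) for convergent sequences. The formulas in (b) are the definitions of $df$ and $dk$ together with Eq.~\eqref{jump}. For the sequence in the theorem, $U$ and $df$ are fixed by the limiting metric, so they are the same for all convergent subsequences. The conclusions thus hold for the whole sequence.

Part (b) includes weak continuity of the flow of Eq.~\eqref{wm}. The analogous property of the energy-critical semilinear wave equation was proved by Bahouri and G\'erard \cite{BG}. Related concentration compactness methods for wave maps were developed in Refs.~\cite{KS,CKL}.

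\subsection{Prescribed backreaction}

As in the paper \cite{LR}, we obtain the converse by preparing oscillating data and using uniqueness of the limit. Suppose first that $U$ is smooth and $w=h^2$, where $h$ is smooth and vanishes near zero. Let
\[
\xi_\lambda=\frac{\lambda}{\sqrt\rho}\left[h(v)\sin(v/\lambda)+h(u)\sin(u/\lambda)\right]\;.
\]
At $t=0$ we add $(\xi_\lambda,\dot\xi_\lambda)$ to $(\psi,\dot\psi)$ and leave $(\chi,\dot\chi)$ unchanged. These data are smooth and define regular solutions $g(\lambda)$. They converge weakly to the data of $U$ as $\lambda\to0$, and
\[
b_\lambda=b+2h(v)\cos(v/\lambda)\,\partial_\psi+O(\lambda)\;,\qquad a_\lambda=a+2h(u)\cos(u/\lambda)\,\partial_\psi+O(\lambda)\;.
\]
Since $\partial_\psi$ is a unit vector, the limits \eqref{defect} are $h^2dv$ and $h^2du$. The data are unchanged near the axis, so there is no jump at zero. By (b), every convergent subsequence tends to $g_{U,f}$, and hence so does the whole family.

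In general, we take smooth $U_j$ converging to $U$ strongly at every time. We also take $f_j\to f$ almost everywhere, with $df_j/ds=h_j^2$ as above. To find $h_j$, one mollifies $f$, adds $s/j$, and cuts off the square root of the derivative in a sufficiently small neighborhood of zero. By Sec.~\ref{away}, $g_{U_j,f_j}\to g_{U,f}$ almost everywhere. Local convergence in measure is metrizable, so a diagonal sequence of regular solutions tends to $g_{U,f}$ locally in measure. A subsequence converges almost everywhere. This completes the proof of the theorem.

\section{Standing waves}

\subsection{Periodic solutions}

Let $g_n$ be regular solutions whose metric functions are periodic in $t$, with periods $T_n\to0$. Assume that $\psi_n$ and $\gamma_n$ are bounded at one point off the axis. We show that a subsequence converges and that, up to a linear change of coordinates, every limit is the Morgan metric
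\begin{equation}\label{morgan}
g^{(0)}=e^{2\kappa\rho}\left(-dt^2+d\rho^2\right)+\rho^2d\phi^2+dz^2\;,\qquad\kappa\geq0\;.
\end{equation}

If the bar denotes the mean over a period, Eq.~\eqref{KP} holds without its last term. Hence $(\bar\gamma_n'/\rho)'=-2P/\rho\leq0$, and $\bar\gamma_n/\rho^2$ is nonincreasing. By Eq.~\eqref{mono}, $\bar\gamma_n(\rho-T_n)\leq\gamma_n(t,\rho)\leq\bar\gamma_n(\rho+T_n)$ for $\rho>T_n$. The bound at one point therefore extends to all compact sets, and the sequence is bounded.

Any limit $g_{U,f}$ is independent of $t$. Equation \eqref{twist} gives $\chi'=0$ and $\dot\chi=c=const$, and Eq.~\eqref{wm} reduces to
\[
(\rho\psi')'=\tfrac12c^2\rho\,e^{-4\psi}\;.
\]
The right-hand side is bounded near the axis, so $\rho\psi'$ has a limit there. This limit is zero because the energy is finite. Thus $\psi'$ is bounded and $\psi$ has a value $\psi_0$ on the axis, which determines the solution uniquely. With $j=\frac12ce^{-2\psi_0}$ we find
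\[
e^{2\psi}=e^{2\psi_0}(1+j^2\rho^2)\;,\qquad\omega_U=\frac{e^{-2\psi_0}j\rho^2}{1+j^2\rho^2}\;,\qquad\Gamma_U=\tfrac12\ln(1+j^2\rho^2)\;.
\]
Finally, $\dot\gamma=0$ requires $w(v)=w(u)$ for $u<v$, so $w=\kappa/2$ is constant. The limit is
\[
e^{-2\psi_0}\left[e^{2\kappa\rho}\left(-dt^2+d\rho^2\right)+\rho^2\left(d\phi+\tfrac12c\,dz\right)^2\right]+e^{2\psi_0}dz^2\;.
\]
It takes the form \eqref{morgan} after we use $\phi+cz/2$ as the angle and rescale $t$, $\rho$, $z$, and $\kappa$. The agreement between the Halilsoy and Chandrasekhar limits found in the paper \cite{SZH} is a special case of this result.

\subsection{Chandrasekhar solutions}

We can now treat the Chandrasekhar waves without approximation. We write their radial function \cite{chandra,SZH} as $F=\tanh\sigma(y)$, where $y=\rho/\lambda$. The map $U$ then moves with period $2\pi\lambda$ on a circle of radius $|\sigma|$ about the point $\psi=\chi=0$, and
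\[
\sigma_{yy}+\frac{\sigma_y}{y}+\frac14\sinh4\sigma=0\;,\qquad\gamma'=\frac{y\,\mathcal E}{\lambda}\;,\qquad\mathcal E=\sigma_y^2+\frac14\sinh^22\sigma\;.
\]
Following Ref.~\cite{SZH}, we take $\sigma(0)=\sigma_0$ with $\tanh\sigma_0=\beta\sqrt{\lambda/2}$, and $\sigma_y(0)=0$. Since $\mathcal E_y=-2\sigma_y^2/y$, we have $|\sigma|\leq\sigma_0$, and $U\to0$ uniformly.

The function $I=y\mathcal E+\sigma\sigma_y+\sigma^2/(2y)$ satisfies $I\geq y\mathcal E/2$ and
\[
I_y=\frac14\left(\sinh^22\sigma-\sigma\sinh4\sigma\right)-\frac{\sigma^2}{2y^2}\leq0\;.
\]
We use the monotonicity of $\mathcal E$ for $y\leq1$ and of $I$ for $y\geq1$. This gives $y(\sigma^2+\sigma_y^2)\leq y\mathcal E\leq C\sigma_0^2$ for all $y$, uniformly for small $\lambda$. The bracket in $I_y$ is $O(\sigma^4)$. For $y\geq1$ we therefore have $|I_y|\leq C\sigma_0^2/y^2$ and $|I-y\mathcal E|\leq C\sigma_0^2/y$. Hence
\[
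|y\mathcal E(y)-Y\mathcal E(Y)|\leq C\sigma_0^2/Y\qquad\text{for }y\geq Y\geq1\;.
\]
For fixed $Y$, continuous dependence on parameters gives $\sigma/\sigma_0\to J_0$ in $C^1[0,Y]$ as $\lambda\to0$. The Bessel functions obey $Y[J_0(Y)^2+J_1(Y)^2]\to2/\pi$ as $Y\to\infty$, and $\sigma_0^2/\lambda\to\beta^2/2$. Thus $\gamma'$ is uniformly bounded and tends to $\beta^2/\pi$ at each $\rho>0$. By Sec.~\ref{away}, $\omega\to0$. The exact vacuum family converges to the metric \eqref{morgan} with $\kappa=\beta^2/\pi$, which confirms the value obtained in Ref.~\cite{SZH} from the approximate one.

\section{Properties of the effective metric}

The theorem excludes several familiar spacetimes. In Eq.~\eqref{eff}, $\gamma\to0$ as $\rho\to0$ for all but countably many $t$. Hence a cosmic string, for which $\gamma$ is a nonzero constant, is not a limit of regular solutions. The same is true of the Levi-Civita metrics with $\psi$ a nonzero multiple of $\ln\rho$, whose energy near the axis is infinite. Null dust that is absorbed or emitted by the axis is excluded too, although it solves the Einstein--null dust equations in $\rho>0$. A conical deficit may reach the axis only for an instant. For example, $U=0$ and a step function $f$ describe a null shell with a flat interior and a conical exterior, which collapses and reexpands at once.

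The dust produces curvature singularities. For smooth $U$ and $f$, Eq.~\eqref{t0} gives
\[
R_{\alpha\beta}R^{\alpha\beta}=8\,e^{4(\psi-\gamma)}\,\frac{w(t-\rho)\,w(t+\rho)}{\rho^2}\;.
\]
This diverges on the axis whenever $w(t)>0$. Since $\gamma-\psi$ stays bounded and radial light rays are the lines of constant $u$ or $v$, the singularity is timelike and naked. If $w$ has compact support in $(0,\infty)$, the singularity forms from smooth initial data and disappears after a finite time. By part (b), all regular vacuum approximations of these data select the same continuation beyond it. This may be compared with spherical null dust, whose evolution breaks down at the center even in a class of continuous metrics \cite{moschidis}.

Finally, the weak notion of convergence used here is necessary at the axis. Suppose that the metrics $g_n$ converge locally uniformly to a nondegenerate metric in the coordinates $(t,x,z)$, and that their first derivatives are locally bounded, axis included. Then $d\psi_n$ and $d\omega_n/\rho$ are locally bounded, and so is $|dU_n|$. Equation \eqref{gam} gives $\gamma_n\leq C\rho^2$. Thus $f(t+\rho)-f(t-\rho)=O(\rho^2)$, and $f$ is constant. Burnett's bound on first derivatives fails at the axis for every sequence with nonzero backreaction.

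\section{Conclusions}

We have classified the limits of cylindrical vacuum spacetimes with a regular axis. They are parametrized by a finite-energy gravitational wave and one nondecreasing function. Both are arbitrary, and both can be read off from the initial data. The effective matter is radial null dust, possibly with shells, which the axis reflects instantly and completely. The polarization of the short waves leaves no trace in the limit. This answers both of Burnett's questions in this symmetry class, for large data and for all time. For periodic waves the classification leaves only the Morgan spacetime.

Our statements concern convergence in the canonical coordinates \eqref{metric}, and they do not restrict limits of spacetimes with less symmetry. The sequences in part (c) converge in the sense of part (a). We have not shown that they obey the pointwise estimates of the Green--Wald framework away from the axis.

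\end{document}
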